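\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Z{\mathcal{Z}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\def\E{\mathbb{E}}
\def\rz{\mathbb{R}}
\def\cz{\mathbb{C}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cov}{Cov}
\begin{document}
\title{Wigner measures for bosons and mixtures of squeezed states:\\
the optimal rate in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
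\maketitle
\begin{abstract}
Every normal state on the bosonic Fock space agrees, on Weyl operators, with
a mixture of squeezed coherent states up to an error of order $\eps^{4/3}$.
The constant depends neither on the state nor on the dimension, the number of
particles stays under control, and the exponent is optimal. This is a
quantitative form of the Ammari--Nier existence theorem for Wigner measures.
When arbitrary weak distributions are allowed, the error drops to
$\eps^{2}\sqrt{\log(2/\eps)}$.
\end{abstract}
{\footnotesize{\it Mathematics subject classification}: 81S30, 81R30, 81Q20, 35S05}
{\footnotesize\tableofcontents}

\section{Introduction}
The mean field limit of a Bose system is a semiclassical limit. The
phase-space is the one particle Hilbert space $\Z$, and the small parameter
$\eps$ is the inverse of the typical number of particles. Two descriptions of
this limit are in use. The method of Hepp \cite{Hep} works with squeezed
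coherent states. It captures the quantum fluctuations, which contribute at the
order $\eps$ to expectation values, but it starts from special data. Wigner
measures apply to general states, but they retain only the leading order. The
purpose of this article is to determine how accurately a general state can be
rebuilt from the states used in the first method.

The starting point is the theorem of Ammari and Nier \cite[Theorem~6.2]{AmNi}.
Let $N$ and $W(\xi)$ be the $\eps$-scaled number and Weyl operators. If the
normal states $\varrho^\eps$ satisfy
$\sup_\eps\Tr[\varrho^\eps N^\delta]<\infty$ for some $\delta>0$, then along a
subsequence
\begin{equation}\label{eq.AN}
\Tr[\varrho^\eps W(\xi)]\longrightarrow
\hat\mu(\xi):=\int_\Z e^{i\sqrt2\re\la\xi,z\ra}\,d\mu(z),\qquad \xi\in\Z,
\end{equation}
where $\mu$ is a Borel probability measure with
$\int|z|^{2\delta}d\mu<\infty$. Equivalently, $\varrho^\eps$ is asymptotic on
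Weyl operators to a mixture of coherent states. The proof is by compactness
and gives no rate. Falconi \cite{Fal} has since removed the number estimate, the
limit being then a cylindrical measure.

At fixed $\eps$ the usual substitute for $\mu$ is the Husimi distribution, with
Fourier transform $e^{-\eps|\xi|^2/4}\Tr[\varrho W(\xi)]$. Its error is of
order $\eps$. The associated mixture of coherent states raises the mean of $N$
by $\eps\dim\Z$, and in infinite dimension it is not a Borel measure on $\Z$.
For $n=1/\eps$ particles in dimension $d$, the same construction gives the
quantum de Finetti bound $O(d/n)$ in trace norm \cite{CKMR}\cite{LNR}.
Jeronimo, Wu and Xu \cite{JWX} recently improved it to $O(\sqrt d/n)$, and
obtained the dimension free rate $n^{-1/2}$ for the two particle marginal in
Hilbert--Schmidt norm. These results concern other norms than the one used
here, and they stop at the order $\eps$ or before. In finite dimension, lower
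bounds for Weyl operators do go past the order $\eps$. They include Melin's
inequality \cite{Mel}, its refinement by H\"ormander with a gain of $6/5$
derivatives \cite{Hor}\cite{Her}, and the Fefferman--Phong inequality
\cite{FePh}\cite{LeMo}. The constants in these works depend on the dimension.
A first order G{\aa}rding inequality on Wiener spaces is proved in \cite{Jag}.

The results below hold for every normal state $\varrho$, with absolute constants.
\begin{itemize}
\item For every $s\in[1,\infty]$ there is a mixture $\sigma$ of squeezed
coherent states, whose variances are at most $s$ times that of the vacuum, such
that
$$
\big|\Tr[(\varrho-\sigma)W(\xi)]\big|\le
C\Big(\frac{\eps}{s}+\eps^{4/3}\Big)(1+|\xi|^4),\qquad \xi\in\Z .
$$
The centres of these states are distributed according to a Borel probability
measure $\mu$ with $\int(1+|z|^2)^\delta d\mu\le C\Tr[\varrho(1+N)^\delta]$ for
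all $\delta\in(0,1]$. This is the main result, Theorem~\ref{th.main}. The
convergence \eqref{eq.AN} follows from it.
\item The rate $\eps/s+\eps^{4/3}$ is optimal for every $s$. The lower bound
is reached by the product states $v^{\otimes n}$ (Proposition~\ref{pr.lower}).
\item If the approximation is only required to be a weak distribution on $\Z$,
the rate becomes $\eps^2\sqrt{\log(2/\eps)}$ (Theorem~\ref{th.weak}). The
exponent $2$ cannot be raised. We do not know whether the logarithm is needed
for a bound which is uniform in the dimension.
\end{itemize}

The proof first localizes the state at the scale $\sqrt{\eps/\tau}$ in all
directions of $\Z$ at once, at a cost $\tau\eps$. Each piece is then replaced
by a mixture with essentially the same first three moments, at a cost
$(\eps/\tau)^2$. The choice $\tau=\eps^{1/3}$ gives the exponent $4/3$.
Matching only two moments would give $6/5$, and the main difficulty is to
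match the third one with no loss in the dimension.

Several ideas are borrowed. Combining duality with the choice of a maximum
point is the ``argmax rounding'' of \cite{JWX}, applied there to overlaps with
product states. Gaussian windows wider than a coherent state were used by
Solovej and Spitzer \cite{SoSp}. The appendix relies on Stein's integration by
parts and on a dissipation identity familiar from stochastic localization
\cite{Eld}. Mixtures of moderately squeezed states, and the exponent $4/3$,
also occur in the work of Hern\'andez, Ranard and Riedel \cite{HRR} on Lindblad
dynamics.

Section~\ref{se.fock} fixes the notation. Section~\ref{se.loc} contains the
localization arguments. The two approximation theorems are stated and proved
in Section~\ref{se.main}. Section~\ref{se.ex} gives the examples which show
optimality, followed by two applications. The probabilistic construction
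behind the matching of moments is carried out in Appendix~\ref{se.app}.

\section{Fock space and squeezed coherent states}\label{se.fock}
The scaling is that of \cite{AmNi}. The finite dimensional facts recalled in
this section can be found in \cite{Fol} and \cite{Gos}. The letters $C$ and
$c$ denote positive absolute constants, and $0<\eps\le1$.

\subsection{Fock space}
Let $\Z\ne\{0\}$ be a separable complex Hilbert space, with scalar product
antilinear on the left. Put $\xi\cdot z=\re\la\xi,z\ra$ and let $J$ be the
multiplication by $i$. For a real-linear symmetric operator $A$ we write
$A[\xi]=\xi\cdot A\xi$, and $\tr A$ is its trace over $\rz$.

On the symmetric Fock space $\H$ over $\Z$, with vacuum $\Omega$, we use the
\emph{unscaled} operators, $[a(\xi),a^*(\eta)]=\la\xi,\eta\ra$, and the number
operator $\N$ with integer spectrum. Set
$$
F(\xi)=a(\xi)+a^*(\xi),\qquad V(\xi)=e^{iF(\xi)},\qquad
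D(x)=e^{(a^*(x)-a(x))/2}.
$$
Then $V(\xi)=D(2i\xi)$, and
\begin{equation}\label{eq.transl}
D(x)^*F(\xi)D(x)=F(\xi)+\xi\cdot x,\qquad
D(x)^*\N D(x)=\N+\tfrac12F(x)+\tfrac14|x|^2 .
\end{equation}
The operators of the introduction are
\begin{equation}\label{eq.scal}
W(\xi)=V\big(\sqrt{\eps/2}\;\xi\big),\qquad N=\eps\N ,
\end{equation}
and the translation $D(x)$ corresponds to the phase-space point
$z=\sqrt\eps\,x/2$. If $\beta$ is a bounded complex Borel measure on $\Z$, the
Weyl quantization of $b(z)=\int e^{i\sqrt2\,\xi\cdot z}d\beta(\xi)$ is
$b^{Weyl}=\int W(\xi)\,d\beta(\xi)$.

The letter $K$ always denotes a complex subspace of $\Z$ of finite dimension
$d$, and $\H_K\subset\H$ is the Fock space over $K$. If a trace class operator
$\omega$ is supported in $\H_K$, then
\begin{equation}\label{eq.factor}
\Tr[\omega V(\xi+\xi')]=e^{-|\xi'|^2/2}\Tr[\omega V(\xi)],\qquad
\xi\in K,\ \xi'\in K^\perp .
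\end{equation}
A state $\varrho$ on $\H_K$ with $\Tr[\varrho\N]<\infty$ has a mean $x\in K$
and a covariance $\Gamma$, defined by $\Tr[\varrho F(\xi)]=\xi\cdot x$ and
$\Tr[\varrho F(\xi)^2]=(\xi\cdot x)^2+\Gamma[\xi]$. The identity
\begin{equation}\label{eq.FF}
F(\xi)^2+F(i\xi)^2=2|\xi|^2+4a^*(\xi)a(\xi)
\end{equation}
gives
\begin{equation}\label{eq.number}
4\Tr[\varrho\N]=|x|^2+\tr(\Gamma-I).
\end{equation}

\subsection{Squeezed coherent states}
A \emph{squeezing matrix} is a real-linear, symmetric, positive definite
operator $\Gamma$ on $\Z$ such that $\Gamma-I$ has finite rank and
$J^{-1}\Gamma J=\Gamma^{-1}$. Its eigenvalues come in pairs
$(\lambda,1/\lambda)$, so $\tr(\Gamma-I)\ge0$. For each $z\in\Z$ there is a
unit vector $E_\Gamma(z)\in\H$, unique up to a phase, with
\begin{equation}\label{eq.squeezed}
\la E_\Gamma(z),W(\xi)E_\Gamma(z)\ra=
e^{i\sqrt2\,\xi\cdot z-\frac\eps4\Gamma[\xi]} .
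\end{equation}
The expectation of $N$ in this vector is $|z|^2+\frac\eps4\tr(\Gamma-I)$.
Coherent states correspond to $\Gamma=I$.

\begin{definition}
A mixture of squeezed coherent states is a state
$$
\sigma=\sum_{j}\int_\Z|E_{\Gamma_j}(z)\ra\la E_{\Gamma_j}(z)|\,d\mu_j(z),
$$
where the $\Gamma_j$ are countably many squeezing matrices and the $\mu_j$ are
positive Borel measures on $\Z$. The probability measure $\mu=\sum_j\mu_j$ is
called the measure of centres. The mixture has squeezing at most $s$ if
$\Gamma_j\le s$ for all $j$.
\end{definition}

We need two standard facts on $\H_K$. First, by Williamson's theorem and the
uncertainty relation, the covariance of any state can be written
\begin{equation}\label{eq.will}
\Gamma=\Gamma_1^{1/2}\,\Gamma'\,\Gamma_1^{1/2},\qquad
\Gamma'\ge I,\quad \Gamma'J=J\Gamma',
\end{equation}
with $\Gamma_1$ a squeezing matrix on $K$. Second, there is a metaplectic
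unitary $\mathcal U$ with
$\mathcal U^*V(\eta)\,\mathcal U=V(\Gamma_1^{-1/2}\eta)$ for $\eta\in K$, and it
preserves the space of smooth vectors, that is, the vectors of $\H_K$ in the
domain of every power of $\N$.

\subsection{Husimi densities}
Put $\Omega_y=D(y)\Omega$. On $\H_K$ one has
$(4\pi)^{-d}\int_K|\Omega_y\ra\la\Omega_y|\,dy=I$. The Husimi density of a
smooth unit vector $\phi\in\H_K$ is
$$
q(y)=(4\pi)^{-d}|u(y)|^2,\qquad u(y)=\la\Omega_y,\phi\ra .
$$
It is a Schwartz function. It is positive almost everywhere, because
$e^{|y|^2/8}u(y)$ is antiholomorphic. A random vector $Y$ with density $q$
satisfies $\E e^{i\xi\cdot Y}=e^{-|\xi|^2/2}\la\phi,V(\xi)\phi\ra$. Thus
\begin{equation}\label{eq.law}
\text{law of }\xi\cdot Y=
\big(\text{law of $F(\xi)$ in }\phi\big)*
\big(\text{centred Gaussian of variance }|\xi|^2\big).
\end{equation}
Let $\bar\partial_\xi=\sum_j\bar\xi_j\,\partial/\partial\bar y_j$ in an
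orthonormal basis of $K$. The Bargmann representation gives
\begin{equation}\label{eq.barg}
\overline{u}\,\la\Omega_y,a^*(\xi)\phi\ra=\tfrac12\la y,\xi\ra|u|^2,\qquad
\overline{u}\,\la\Omega_y,a(\xi)\phi\ra=
\big(\tfrac12\la\xi,y\ra+2\bar\partial_\xi\big)|u|^2 .
\end{equation}

\section{Localization}\label{se.loc}
A state is first cut into shells on which $1+N$ varies by a bounded factor.
Each shell is then decomposed into pieces concentrated around single points of
the phase-space.

\subsection{Localization of the number}
The following is a variant of the IMS formula.

\begin{lem}\label{le.ims}
For any normal state $\varrho$ there are trace class operators
$\varrho_j\ge0$, $j\ge-1$, supported in $\{j-1\le\sqrt N\le j+2\}$, such that
$\varrho'=\sum_j\varrho_j$ is a state in which $N$ has the same law as in
$\varrho$, and
$$
\big|\Tr[(\varrho-\varrho')W(\xi)]\big|\le C\eps^{3/2}(1+|\xi|^2).
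$$
\end{lem}
\proof Fix a real $\chi\in C_0^\infty((-1,1))$ with $\int\chi^2=1$ and set
$$
\varrho_j=\int_j^{j+1}\chi(\sqrt N-r)\,\varrho\,\chi(\sqrt N-r)\,dr .
$$
By Plancherel's formula,
$\varrho'=\int e^{it\sqrt N}\varrho\,e^{-it\sqrt N}|\hat\chi(t)|^2dt$, where
$|\hat\chi|^2$ is an even probability density of finite variance. Put
$F_t=e^{-it\sqrt N}F(\xi)e^{it\sqrt N}$. Since
$\sqrt{n+1}\,(\sqrt{n+1}-\sqrt n)\le1$, the operator $F_t-F_0$ is bounded and
smooth in $t$, with $\|\partial_t^kF_t\|\le2\eps^{k/2}|\xi|$ for $k\ge1$.
Duhamel's formula yields
$\|\partial_t^2e^{iF_t}\|\le2\eps|\xi|+4\eps|\xi|^2$. Hence
$|\Tr[(\varrho-\varrho')V(\xi)]|\le C\eps(|\xi|+|\xi|^2)$ by Taylor's formula
in $t$, and \eqref{eq.scal} gives the result.\fin

\subsection{Peak functionals}
Fix $\tau\in(0,1]$ and put $M_x=D(x)e^{-2\tau\N}D(x)^*$ and
$\kappa=e^{2\tau}-1$. On $\H_K$ the anti-Wick symbol of $e^{-2\tau\N}$ is a
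multiple of $e^{-\kappa|y|^2/4}$. Therefore, for $0\ne\psi\in\H_K$ and $x\in K$,
\begin{equation}\label{eq.f}
f(x):=\la\psi,M_x\psi\ra=c_{\tau,d}\int_K
e^{-\kappa|y-x|^2/4}\,|\la\Omega_y,\psi\ra|^2dy .
\end{equation}
This function is continuous and positive and tends to $0$ at infinity. It thus
has a maximum on $K$.

\begin{definition}
Let $0\ne\psi\in\H_K$ be in the domain of $\N$ and let $x_0\in K$ be a global
maximum point of $f$. The self-adjoint operator of trace one
$$
\omega=\frac{|\psi\ra\la M_{x_0}\psi|+|M_{x_0}\psi\ra\la\psi|}{2f(x_0)}
$$
is called a $\tau$-peak functional with centre $x_0$. We set
$n(\omega)=\re\la M_{x_0}\psi,\N\psi\ra/f(x_0)$.
\end{definition}

A peak functional is usually not positive. Replacing $\psi$ by a multiple of
$D(x_0)^*\psi$, we can arrange that $x_0=0$ and $f(0)=1$. We then call $\omega$
\emph{centred}, and we associate with it the smooth unit vector
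$\phi=e^{-\tau\N}\psi$ and a random vector $Y$ with the Husimi density of
$\phi$. Put
$$
\ell_{t,\xi}(y)=\tfrac12\big(e^{t}\la\xi,y\ra+e^{-t}\la y,\xi\ra\big),\qquad
h_t(\xi)=e^{|\xi|^2/2}\,\E\, e^{i\ell_{t,\xi}(Y)} .
$$

\begin{lem}\label{le.peak}
Let $\omega$ be a centred $\tau$-peak functional and let $\xi\in K$.\\
(i) $\E e^{\xi\cdot Y}\le e^{2|\xi|^2/\tau}$. In particular $\E Y=0$,
$\Cov Y\le4/\tau$ and $\E(\xi\cdot Y)^4\le C\tau^{-2}|\xi|^4$.\\
(ii) $\Tr[\omega V(\xi)]=\frac12(h_\tau(\xi)+h_{-\tau}(\xi))$, and
$|\Tr[\omega V(\xi)]|\le1$.\\
(iii) $|\Tr[\omega V(\xi)]-\la\phi,V(\xi)\phi\ra|\le
C(\tau|\xi|^2+\tau^{-2}|\xi|^4)$.\\
(iv) $n(D(x)\omega D(x)^*)=\la\phi,\N\phi\ra+\frac14|x|^2$ for $x\in K$.
\end{lem}
\proof (i) The formula
$e^{-\tau\N}\Omega_y=e^{-(1-e^{-2\tau})|y|^2/8}\,\Omega_{e^{-\tau}y}$ gives
\begin{equation}\label{eq.q}
q(y)=(4\pi)^{-d}e^{-(1-e^{-2\tau})|y|^2/4}\,
|\la\Omega_{e^{-\tau}y},\psi\ra|^2 .
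\end{equation}
After the change of variable $y\mapsto e^{-\tau}y$, \eqref{eq.f} reads
$$
f(x)=e^{-\kappa|x|^2/4}\,\E\exp\big(\tfrac12\kappa e^{-\tau}x\cdot Y\big).
$$
So $f\le1$ means $\E e^{\xi\cdot Y}\le\exp\big(|\xi|^2/(1-e^{-2\tau})\big)$,
and $1-e^{-2\tau}\ge\tau/2$.

(ii) For $|t|\le\tau$ we claim that
\begin{equation}\label{eq.h}
h_t(\xi)=\la e^{-(\tau+t)\N}\psi,V(\xi)\,e^{-(\tau-t)\N}\psi\ra .
\end{equation}
When $\psi$ has finitely many particles, write
$e^{-t\N}V(\xi)e^{t\N}=e^{|\xi|^2/2}e^{ie^ta(\xi)}e^{ie^{-t}a^*(\xi)}$ and insert
the resolution of the identity between the last two factors. By \eqref{eq.q}
both sides of \eqref{eq.h} are bounded quadratic forms in $\psi$, which proves
the claim. The values $t=\pm\tau$ give the first assertion. By the
Cauchy--Schwarz inequality, $|h_{\pm\tau}(\xi)|^2\le f(0)f(\mp2i\xi)\le1$.

(iii) If $|\xi|^2>\tau$, use that both terms have modulus at most $1$. Let
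$|\xi|^2\le\tau$ and $\ell=\ell_{t,\xi}(Y)$. We have
$\partial_t^2e^{i\ell}=(i\ell-(\partial_t\ell)^2)e^{i\ell}$ and $\E\ell=0$.
Moreover $|\ell|$ and $|\partial_t\ell|$ are at most $2|\la\xi,Y\ra|$. Hence,
by (i),
$$
|\partial_t^2h_t(\xi)|\le C\,\E\big[|\la\xi,Y\ra|^2e^{2|\la\xi,Y\ra|}\big]
\le C|\xi|^2/\tau,\qquad |t|\le\tau .
$$
It follows that $|\frac12(h_\tau+h_{-\tau})-h_0|\le C\tau|\xi|^2$, while
$h_0(\xi)=\la\phi,V(\xi)\phi\ra$.

(iv) Differentiating \eqref{eq.h} at $\xi=0$ gives
$\la M_0\psi,F(x)\psi\ra=\E\ell_{\tau,x}(Y)=0$. Now apply \eqref{eq.transl}.\fin

The bound (i) holds in every direction simultaneously, which is the reason for
choosing a maximum point. The next proposition shows that there are enough
peak functionals.

\begin{prop}\label{pr.hull}
Let $\varrho$ be a normal state with $\Tr[\varrho\N]<\infty$ and let
$\alpha>0$. There is a finite convex combination $\sum_lt_l\omega_l$ of
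$\tau$-peak functionals such that
$$
\Big\|\varrho-\sum_lt_l\omega_l\Big\|_{\mathcal L^1}\le\alpha,\qquad
\sum_lt_l\,n(\omega_l)\le\Tr[\varrho\N]+\alpha .
$$
\end{prop}
\proof Consider the pairs $(\omega,r)$, with $\omega$ a $\tau$-peak functional
on any $K$ and $r\ge n(\omega)$. We show that $(\varrho,\Tr[\varrho\N])$
belongs to their closed convex hull. If not, the Hahn--Banach theorem gives a
bounded self-adjoint operator $B$ and real numbers $\lambda,E$ such that
$$
\Tr[\varrho B]-\lambda\Tr[\varrho\N]>E\ge\Tr[\omega B]-\lambda r
$$
for all these pairs. Letting $r\to\infty$ shows $\lambda\ge0$. Since
$n(\omega)\ge0$ by Lemma~\ref{le.peak}~(iv), we may increase $\lambda$ slightly
and assume $\lambda>0$.

The finite particle vectors of the spaces $\H_K$ are a form core for $\N$. So,
for some $K$, the compression of $B-\lambda\N$ to $\H_K$ has spectrum above
$E$. This compression has compact resolvent. It therefore has an eigenvector
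$\psi$ in the domain of $\N$ with eigenvalue $E'>E$. Let $\omega$ be a peak
functional built from $\psi$. Taking the scalar product of the eigenvalue
equation with $M_{x_0}\psi\in\H_K$ gives
$\Tr[\omega B]-\lambda n(\omega)=E'>E$, a contradiction.\fin

\section{Quantitative Wigner measures}\label{se.main}
It remains to replace each peak functional by a positive object. Both theorems
of this section do so by means of Proposition~\ref{pr.mom} of the appendix,
whose proof is independent of the rest of the text.

\subsection{Approximation by squeezed coherent states}
\begin{thm}\label{th.main}
There is an absolute constant $C$ with the following property. Let
$\eps\in(0,1]$, let $s\in[1,\infty]$ and let $\varrho$ be a normal state on
$\H$. Then there is a mixture $\sigma$ of squeezed coherent states, with
squeezing at most $\min(s,4\eps^{-1/3})$, such that
\begin{equation}\label{eq.main}
\big|\Tr[(\varrho-\sigma)W(\xi)]\big|\le
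C\Big(\frac\eps s+\eps^{4/3}\Big)(1+|\xi|^4)\qquad\text{for all }\xi\in\Z .
\end{equation}
Moreover $\sigma$ and its measure of centres $\mu$ satisfy
\begin{equation}\label{eq.mainN}
\int_\Z\varphi(1+|z|^2)\,d\mu(z)+\Tr[\sigma\,\varphi(1+N)]\le
C\Tr[\varrho\,\varphi(1+N)]
\end{equation}
for every concave nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$.
\end{thm}

\begin{remark}\label{re.main}
By \eqref{eq.squeezed}, the case $s=1$ provides a Borel probability measure on
$\Z$ which satisfies \eqref{eq.mainN} and
$|\Tr[\varrho W(\xi)]-\hat\mu(\xi)|\le C\eps(1+|\xi|^4)$.
\end{remark}

The local form of the theorem is the following.

\begin{prop}\label{pr.local}
For every $\tau$-peak functional $\omega$ there is a mixture $\sigma_\omega$
with squeezing at most $4/\tau$ such that
$\Tr[\sigma_\omega\N]\le2n(\omega)$ and
$$
\big|\Tr[(\omega-\sigma_\omega)V(\xi)]\big|\le
C\big(\tau|\xi|^2+\tau^{-2}|\xi|^4\big),\qquad\xi\in\Z .
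$$
\end{prop}
\proof We assume that $\omega$ is centred and construct $\sigma_\omega$ on
$\H_K$ with mean zero. The general case follows by translation, using
Lemma~\ref{le.peak}~(iv) and \eqref{eq.number}. By \eqref{eq.factor} it is
enough to consider $\xi\in K$.

By Lemma~\ref{le.peak}~(i) and \eqref{eq.law}, the vector $\phi$ has mean zero
and covariance $\Gamma\le4/\tau$, and
$\la\phi,F(\xi)^4\phi\ra\le C\tau^{-2}|\xi|^4$. Taylor's formula and
Lemma~\ref{le.peak}~(iii) give
\begin{equation}\label{eq.taylor}
\Tr[\omega V(\xi)]=1-\tfrac12\Gamma[\xi]-\tfrac i6\la\phi,F(\xi)^3\phi\ra
+O\big(\tau|\xi|^2+\tau^{-2}|\xi|^4\big).
\end{equation}

\noindent\textbf{i) Choice of the squeezing.} Write $\Gamma$ as in
\eqref{eq.will}, so that $\Gamma_1\le\Gamma\le4/\tau$. We use a matrix slightly
less squeezed than $\Gamma_1$, which leaves more variance available for the
centres. Put $\beta=\tau/4$ and
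$$
\gamma(\lambda)=\lambda\quad\text{if }\tfrac12<\lambda<2,\qquad
\gamma(\lambda)=\frac{\lambda+\beta}{1+\beta\lambda}\quad\text{otherwise}.
$$
Since $\gamma(1/\lambda)=1/\gamma(\lambda)$, the operator
$\Gamma_0=\gamma(\Gamma_1)$ is a squeezing matrix. Outside $(\frac12,2)$ we have
$\lambda-\gamma(\lambda)=\beta(\lambda^2-1)/(1+\beta\lambda)$. Hence
\begin{equation}\label{eq.gamma}
0\le\gamma(\lambda)-\lambda\le\beta\quad(\lambda\le\tfrac12),\qquad
\lambda-\gamma(\lambda)\ge\tfrac13\beta\lambda^2\quad(2\le\lambda\le1/\beta),
\end{equation}
and $\Gamma_0\le4/\tau$. Define
$$
S=\Gamma-\Gamma_1+(\Gamma_1-\Gamma_0)_+,\qquad
\Delta=(\Gamma_0-\Gamma_1)_+,\qquad
\Sigma=\Gamma_1^{-1/2}S\,\Gamma_1^{-1/2}.
$$
Then $0\le S\le\Gamma$, and \eqref{eq.gamma} implies
\begin{equation}\label{eq.budget}
\Gamma_0+S=\Gamma+\Delta,\qquad 0\le\Delta\le\beta,\qquad
\Sigma\ge\Gamma'-I,\qquad \Gamma_1\le2+12\,\Sigma/\tau .
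\end{equation}

\noindent\textbf{ii) Choice of the centres.} The smooth vector
$\phi'=\mathcal U\phi$ has mean zero and covariance $\Gamma'$. As $\Gamma'$
commutes with $J$, \eqref{eq.FF} gives
$4\|a(\eta)\phi'\|^2=2(\Gamma'-I)[\eta]\le2\Sigma[\eta]$. Let $Y'$ have the
Husimi density $q'$ of $\phi'$. Taking twice the real part of the second
identity in \eqref{eq.barg}, we get
$$
\int_K\frac{|(\eta\cdot y)\,q'+2\eta\cdot\nabla q'|^2}{q'}\,dy\le
4\|a(\eta)\phi'\|^2\le2\Sigma[\eta].
$$
So Proposition~\ref{pr.mom} applies to $Y'$ on $K\simeq\rz^{2d}$, with
$\Lambda=I$ and $\Lambda'=2I$. Let $X$ be the random vector which it provides
for $\theta_k=2^{-k}$.

From now on $\eta=\Gamma_1^{1/2}\xi$. Then $\Sigma[\eta]=S[\xi]$ and
$|\eta|^2\le4|\xi|^2/\tau$. The law of $F(\eta)$ in $\phi'$ is that of $F(\xi)$
in $\phi$. Thus, by \eqref{eq.law},
$$
T(\eta)=\la\phi,F(\xi)^3\phi\ra,\qquad \|\eta\|_*\le C\tau^{-1/2}|\xi| .
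$$
With $P=1_{[0,4^{-k}]}(\Sigma)$, the last inequality in \eqref{eq.budget} gives
$$
B_k[\eta]\le|P\,\Gamma_1^{1/2}\xi|^2\le\|P\,\Gamma_1P\|\,|\xi|^2\le
\big(2+12\cdot4^{-k}/\tau\big)|\xi|^2 .
$$
Choose $n\ge1$ with $2^{n-1}\le\tau^{-2}<2^n$. The right-hand side of
\eqref{eq.mom} at $\eta$ is at most
$$
C\Big(\tau^{-2}+\sum_{k=1}^n2^k(1+16^{-k}\tau^{-2})\Big)|\xi|^4
+C2^{-n/2}\tau^{-3/2}|\xi|^3
\le C\big(\tau^{-2}|\xi|^4+\tau^{-1/2}|\xi|^3\big).
$$
Since $\tau^{-1/2}|\xi|^3\le\tau|\xi|^2+\tau^{-2}|\xi|^4$, we have shown
\begin{equation}\label{eq.X}
\E e^{i\eta\cdot X}=1-\tfrac12S[\xi]-\tfrac i6\la\phi,F(\xi)^3\phi\ra
+O\big(\tau|\xi|^2+\tau^{-2}|\xi|^4\big).
\end{equation}

\noindent\textbf{iii) Conclusion.} Let $\sigma_\omega$ be the expectation of the
projector onto $D(\Gamma_1^{1/2}X)E_{\Gamma_0}(0)$. Because
$|\E e^{i\eta\cdot X}-1|\le\frac12S[\xi]$,
$$
\Tr[\sigma_\omega V(\xi)]=e^{-\Gamma_0[\xi]/2}\,\E e^{i\eta\cdot X}
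=\E e^{i\eta\cdot X}-\tfrac12\Gamma_0[\xi]+O(\tau^{-2}|\xi|^4).
$$
The required estimate now follows from \eqref{eq.taylor}, \eqref{eq.budget} and
\eqref{eq.X}.

The state $\sigma_\omega$ has mean zero and covariance $\Gamma+\Delta$. Each
pair $(\lambda,1/\lambda)$ of eigenvalues of $\Gamma_1$ contributes
$\lambda+1/\lambda-2\ge0$ to $\tr(\Gamma_1-I)$, and at least $\frac12$ if
$\lambda\le\frac12$. So $\Delta$ has rank at most
$2\tr(\Gamma_1-I)\le2\tr(\Gamma-I)$. By \eqref{eq.number},
$\Tr[\sigma_\omega\N]\le(1+2\beta)\la\phi,\N\phi\ra\le2n(\omega)$.\fin

\noindent\textbf{Proof of Theorem~\ref{th.main}.} Assume first $s\ge4$ and put
$\tau=\max(4/s,\eps^{1/3})$, so that $\tau^{-2}\eps^2\le\tau\eps$. Take the
operators $\varrho_j$ of Lemma~\ref{le.ims}, put $p_j=\Tr\varrho_j$ and discard
those with $p_j=0$. Apply Proposition~\ref{pr.hull} to $\varrho_j/p_j$ with
$\alpha=\eps^2$, and then Proposition~\ref{pr.local} to each peak functional.
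In view of \eqref{eq.scal}, this gives mixtures $\sigma_j$ with squeezing at
most $4/\tau$ and
\begin{equation}\label{eq.shell}
\big|\Tr[(\varrho_j/p_j-\sigma_j)W(\xi)]\big|\le C\tau\eps(1+|\xi|^4),\qquad
\Tr[\sigma_j(1+N)]\le CR_j,
\end{equation}
where $R_j=1+(j-1)_+^2$. If $1\le s<4$, perform this construction with
$\tau=1$ and then replace every squeezing matrix by $I$. The replacement
changes $\Tr[\sigma_jW(\xi)]$ by at most $\eps|\xi|^2$ and does not increase
$\Tr[\sigma_jN]$, so \eqref{eq.shell} still holds.

In both cases $\sigma=\sum_jp_j\sigma_j$ satisfies \eqref{eq.main}, by
\eqref{eq.shell} and Lemma~\ref{le.ims}. The mean of $|z|^2$ under the measure
of centres of $\sigma_j$ is at most $\Tr[\sigma_jN]$. By Jensen's inequality,
the left-hand side of \eqref{eq.mainN} is therefore at most
$$
2\sum_jp_j\,\varphi(CR_j)\le C\sum_jp_j\,\varphi(R_j).
$$
Finally $R_j\le1+N$ on the support of $\varrho_j$, so the last sum is at most
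$\Tr[\varrho'\varphi(1+N)]=\Tr[\varrho\,\varphi(1+N)]$.\fin

\subsection{Approximation by weak distributions}
A weak distribution $\nu$ is a consistent family of probability measures on
the finite dimensional subspaces of $\Z$. Its Fourier transform $\hat\nu$ is
defined as in \eqref{eq.AN}. It need not obey the uncertainty principle, and
this allows a better rate.

\begin{thm}\label{th.weak}
For every $\eps\in(0,1]$ and every normal state $\varrho$ on $\H$ there is a
weak distribution $\nu$ on $\Z$ such that
$$
\big|\Tr[\varrho W(\xi)]-\hat\nu(\xi)\big|\le
C\eps^2\sqrt{\log(2/\eps)}\;(1+|\xi|^4)\qquad\text{for all }\xi\in\Z,
$$
with $C$ an absolute constant.
\end{thm}
\begin{remark}
In a fixed finite dimension, a bound of order $\eps^2$ is the dual form of the
Fefferman--Phong inequality. What the theorem adds is uniformity in the
dimension and in the direction of $\xi$.
\end{remark}
\proof Take $\tau=1$, let $\omega$ be a centred peak functional, and let
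$\xi\in K$. Put $\Sigma[\xi]=\re\la M_0\psi,F(\xi)^2\psi\ra$ and
$T(\xi)=\re\E\,\ell_{1,\xi}(Y)^3$. Since
$\ell_{-1,\xi}=\overline{\ell_{1,\xi}}$, Lemma~\ref{le.peak}~(i) and (ii) give
$\Sigma[\xi]=\re\E\,\ell_{1,\xi}(Y)^2-|\xi|^2\le C|\xi|^2$ and
\begin{equation}\label{eq.taylor2}
\Tr[\omega V(\xi)]=1-\tfrac12\Sigma[\xi]-\tfrac i6T(\xi)+O(|\xi|^4),\qquad
|\xi|\le1 .
\end{equation}
The function $t\mapsto f(-2it\xi)=\|e^{-\N}V(t\xi)\psi\|^2$ is of class $C^2$,
because $\psi$ is in the domain of $\N$. It is maximal at $t=0$, and the sign
of its second derivative there says that
$$
\Sigma[\xi]\ge\|e^{-\N}F(\xi)\psi\|^2
=\big\|\big(e\,a(\xi)+e^{-1}a^*(\xi)\big)\phi\big\|^2
=\int_K\frac{|\ell_{1,\xi}\,q+2e\,\bar\partial_\xi q|^2}{q}\,dy .
$$
The last equality comes from \eqref{eq.barg}. Thus Proposition~\ref{pr.mom}
applies to $Y$, with $\Lambda\xi\cdot y=\ell_{1,\xi}(y)$ and
$\Lambda'\xi\cdot\nabla=2e\,\bar\partial_\xi$. These matrices have norms $e$
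and $2e$, and $\|\xi\|_*\le C|\xi|$.

Take $n=\lceil\log_2(2/\eps)\rceil$ and $\theta_k=n^{-1/2}$ for all $k\ge1$.
Since $\sum_{k\ge1}B_k\le\frac43$, \eqref{eq.mom} and \eqref{eq.taylor2} give
$$
\big|\Tr[\omega V(\xi)]-\E e^{i\xi\cdot X}\big|\le
C\sqrt n\,\big(|\xi|^4+\eps|\xi|^3\big)
$$
for $|\xi|\le1$. For $|\xi|>1$ this holds because the left-hand side is at most
$2$. By \eqref{eq.factor}, the estimate extends to all $\xi\in\Z$ once the law
of $X$ is multiplied by the standard Gaussian weak distribution on $K^\perp$.
It extends to non-centred peak functionals by translation.

States with $\Tr[\varrho\N]<\infty$ are dense in trace norm. By
Proposition~\ref{pr.hull}, $\varrho$ is therefore within $\eps^2$ of a finite
convex combination of peak functionals. Take for $\nu$ the image under
$x\mapsto\sqrt\eps\,x/2$ of the corresponding combination of weak
distributions, and use \eqref{eq.scal}.\fin

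\section{Examples and applications}\label{se.ex}
We shall use Mehler's formula. If $p$ is the orthogonal projector onto $K$ and
$N_p$ is the $\eps$-scaled number of particles in $K$, then
\begin{equation}\label{eq.mehler}
\big(e^{-t|pz|^2}\big)^{Weyl}=\big(1+\tfrac{\eps t}2\big)^{-d}
\Big(\frac{1-\eps t/2}{1+\eps t/2}\Big)^{N_p/\eps},\qquad t>0 .
\end{equation}

\subsection{Product states and the exponent $4/3$}
The Wigner measure of a product state is carried by a circle. A squeezed state
can follow the tangent to this circle but not its curvature, and this limits
the rate.

\begin{prop}\label{pr.lower}
Let $v\in\Z$ be a unit vector, $n=\lfloor1/\eps\rfloor$ and
$\varrho^\eps=|v^{\otimes n}\ra\la v^{\otimes n}|$. For every $k\ge0$ there is
$c_k>0$ such that, for $\eps$ below an absolute constant, every
$s\in[1,\infty]$ and every mixture $\sigma$ with squeezing at most $s$,
$$
\sup_{\xi\in\cz v}\frac{|\Tr[(\varrho^\eps-\sigma)W(\xi)]|}{1+|\xi|^k}\ge
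c_k\Big(\frac\eps s+\eps^{4/3}\Big).
$$
\end{prop}
\proof Let $p$ be the projector onto $\cz v$ and
$b(z)=1-|pz|^2e^{1-|pz|^2}$. The function $1-b$ is in the Schwartz space of
$\cz v$. So it suffices to prove
$\Tr[(\sigma-\varrho^\eps)b^{Weyl}]\ge c(\eps/s+\eps^{4/3})$.

Put $\lambda=\eps(n+\frac12)=1+O(\eps)$. The expectation of \eqref{eq.mehler}
in $\varrho^\eps$ is
$$
(1-\eps^2t^2/4)^{-1/2}\exp\big(-(2n+1)\operatorname{artanh}(\eps t/2)\big)
=e^{-\lambda t}+O(\eps^2)
$$
near $t=1$, and this expansion may be differentiated in $t$. Hence
$\Tr[\varrho^\eps b^{Weyl}]=1-\lambda e^{1-\lambda}+O(\eps^2)=O(\eps^2)$.

The expectation of $b^{Weyl}$ in $E_\Gamma(z)$ equals $\E\,b(Z)$, where $Z$ is a
Gaussian vector in $\cz v$ with mean $pz$ and covariance
$\frac\eps4p\Gamma p$. Let $\alpha\ge\alpha'$ be the eigenvalues of this
covariance. The uncertainty relation gives $\alpha\alpha'\ge\eps^2/16$. If
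$\Gamma\le s$ then $\Gamma\ge1/s$, so $\alpha'\ge\eps/(4s)$. For $Q=|Z|^2-1$,
$$
\E Q^2\ge\big(|pz|^2+\alpha+\alpha'-1\big)^2+4\alpha'|pz|^2+2\alpha^2 .
$$
If $\alpha\ge\frac18$ or $|pz|^2\le\frac12$, this is at least $\frac1{32}$.
Otherwise it is at least $2\alpha'+2\alpha^2$, and
$\max(\alpha',\alpha^2)\ge(\alpha\alpha')^{2/3}$. In all cases
$\E Q^2\ge c(\eps/s+\eps^{4/3})$. As $Q$ is a Gaussian polynomial of degree
two, $\E Q^4\le81(\E Q^2)^2$. The Paley--Zygmund inequality then shows that
$Q^2\ge\frac12\E Q^2$ with probability at least $c$. Since
$b(Z)\ge c\min(1,Q^2)$, we get $\E\,b(Z)\ge c(\eps/s+\eps^{4/3})$. Averaging
over the mixture finishes the proof.\fin

\subsection{The exponent $2$}
Put $x=\sqrt2\,v\cdot z$, $y=\sqrt2\,(iv)\cdot z$ and
$b(z)=(1-\cos x)(1-\cos y)\ge0$. Identify $\H_{\cz v}$ with $L^2(\rz)$, and fix
a unit vector $\psi\in\mathcal S(\rz)$ independent of $\eps$. The unscaled Weyl
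quantization of $x^2y^2$ is $-\partial_xx^2\partial_x-\frac12$. Integrating the
Taylor expansion of $b$ against the Wigner function of $\psi$ gives
$$
\la\psi,b^{Weyl}\psi\ra=\frac{\eps^2}4\Big(\|x\psi'\|^2-\frac12\Big)+O(\eps^3).
$$
For $\psi(x)=1_{x>0}\,x^{-1/2}g(\log x)$, with $g\in C_0^\infty(\rz)$
normalized, the bracket equals $\|g'\|^2-\frac14$. It is negative for suitable
$g$. On the other hand $\int b\,d\nu\ge0$ for every weak distribution, and
$b^{Weyl}$ is a combination of finitely many fixed $W(\xi)$. So the error in
Theorem~\ref{th.weak} cannot be $o(\eps^2)$.

\subsection{Application 1: Existence of Wigner measures}
We check that Theorem~\ref{th.main} implies \cite[Theorem~6.2]{AmNi}. Assume
$\sup_\eps\Tr[\varrho^\eps N^\delta]<\infty$, and let $\mu^\eps$ be the measure
of Remark~\ref{re.main}. By \eqref{eq.mainN} with
$\varphi(t)=t^{\min(\delta,1)}$, the mass of $\mu^\eps$ outside a large ball is
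uniformly small. Closed balls are weakly compact and metrizable. So every
sequence $\eps\to0$ has a subsequence along which $\mu^\eps$ converges, against
bounded weakly continuous functions, to a Borel probability measure $\mu$. This
gives \eqref{eq.AN}. By dominated convergence,
$\Tr[\varrho^\eps b^{Weyl}]\to\int b\,d\mu$ whenever $b$ is the Fourier
transform of a bounded measure. The same holds for the anti-Wick quantization,
which only multiplies $W(\xi)$ by $e^{-\eps|\xi|^2/4}$.

By \eqref{eq.mehler}, $\Tr[\varrho^\eps e^{-tN_p}]\to\int e^{-t|pz|^2}d\mu$ for
$t>0$, so the law of $N_p$ converges to the law of $|pz|^2$. Fatou's lemma,
$N_p\le N$ and $p\uparrow I$ then give
$\int|z|^{2\delta}d\mu\le\liminf\Tr[\varrho^\eps N^\delta]$, for any $\delta>0$.

\subsection{Application 2: The bottom of the spectrum}
The first estimate below says that Gaussian trial states find the ground state
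energy up to $O(\eps^{4/3})$. No uniqueness or nondegeneracy of the classical
minimum is assumed.

\begin{cor}
Let $b(z)=\int e^{i\sqrt2\,\xi\cdot z}d\beta(\xi)$ be real valued, with
$\|b\|_4:=\int(1+|\xi|^4)\,d|\beta|<\infty$. Then
$$
0\le\inf_{z,\Gamma}\la E_\Gamma(z),b^{Weyl}E_\Gamma(z)\ra
-\inf\operatorname{spec}b^{Weyl}\le C\eps^{4/3}\|b\|_4 ,
$$
and the exponent $4/3$ is optimal. If $\beta$ is carried by a finite
dimensional subspace, then also
$b^{Weyl}\ge\inf b-C\eps^2\sqrt{\log(2/\eps)}\,\|b\|_4$. The constants are
absolute.
\end{cor}
\proof Integrate \eqref{eq.main} with $s=\infty$, respectively the estimate of
Theorem~\ref{th.weak}, against $\beta$, and take the infimum over $\varrho$.
The symbol in the proof of Proposition~\ref{pr.lower} shows optimality.\fin

\appendix
\section{Random vectors with three prescribed moments}\label{se.app}
We construct a random vector with a given third moment and a given, possibly
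very degenerate, covariance. The hypothesis is that the third moment comes
from a density which satisfies a Gaussian integration by parts formula up to
an error controlled by this covariance. The dot product of $\rz^{n_0}$ is
extended bilinearly to $\cz^{n_0}$. No constant depends on $n_0$.

\begin{prop}\label{pr.mom}
Let $Y$ be a centred random vector in $\rz^{n_0}$ with a Schwartz density $q$
which is positive almost everywhere. Let $\Lambda,\Lambda'$ be complex
matrices of norm at most $6$, and put $\ell_\xi(y)=\Lambda\xi\cdot y$. Let
$\Sigma\ge0$ be a real symmetric matrix such that
\begin{equation}\label{eq.stein}
\int\frac{|\ell_\xi\,q+\Lambda'\xi\cdot\nabla q|^2}{q}\,dy\le2\Sigma[\xi],
\qquad\xi\in\rz^{n_0}.
\end{equation}
Set $B_k=4^k\,\Sigma\,1_{[0,4^{-k}]}(\Sigma)$ for $k\ge1$, and
$$
T(\xi)=\re\E\,\ell_\xi(Y)^3,\qquad
\|\xi\|_*^4=|\xi|^4+\Sigma[\xi]^2+\E|\ell_\xi(Y)|^4 .
$$
Then, for any numbers $\theta_k\in(0,1]$, $k\ge1$, there is a centred random
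vector $X$ with covariance $\Sigma$ such that, for all $\xi$ and all $n\ge1$,
\begin{multline}\label{eq.mom}
\Big|\E e^{i\xi\cdot X}-1+\tfrac12\Sigma[\xi]+\tfrac i6T(\xi)\Big|\\
\le C\Big(\|\xi\|_*^4+\sum_{k=1}^n\big(\theta_k\|\xi\|_*^4
+\theta_k^{-1}B_k[\xi]^2\big)
+\sum_{k>n}2^{-k}\theta_k^{-1/2}\|\xi\|_*^3\Big).
\end{multline}
\end{prop}

The proof starts with a decomposition of $T$. For a trilinear form $A$, we
denote by $\|A(u,\cdot,\cdot)\|$ the Hilbert--Schmidt norm in the two free
variables.

\begin{lem}\label{le.dec}
Under the assumptions of Proposition~\ref{pr.mom},
$$
T(\xi)=\re\E(\xi\cdot m)^3+H(\xi,\xi,\Sigma^{1/2}\xi)+G(\xi,\xi,\xi),
$$
where $m$ is a complex random vector with
$\E|\xi\cdot m|^2\le2\Sigma[\xi]$ and $\E|\xi\cdot m|^4\le C\|\xi\|_*^4$, the
real trilinear form $H$ is symmetric in its first two variables, the real
trilinear form $G$ is symmetric, and
\begin{equation}\label{eq.HS}
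\|H(u,\cdot,\cdot)\|^2+\|G(u,\cdot,\cdot)\|^2\le C\,\Sigma[u].
\end{equation}
\end{lem}
\proof For $t\in[1,2]$ let $Y_t=Y+\sqrt t\,g$, where $g$ is a standard Gaussian
vector independent of $Y$. Its density is $q_t=q*k_t$, with $k_t$ the heat
kernel. The quotient $(\partial^\alpha q_t/q_t)(Y_t)$ is the conditional
expectation of a polynomial in $g$ given $Y_t$. In particular
\begin{equation}\label{eq.score}
\nabla\log q_t(Y_t)=-t^{-1/2}\,\E[g\,|\,Y_t].
\end{equation}
So every polynomial in $y$ and in the derivatives of positive order of
$\log q_t$ is integrable against $q_t$, uniformly in $t$. This justifies the
integrations by parts below.

Let $r_\xi=\ell_\xi q+\Lambda'\xi\cdot\nabla q$ and
$\partial_\xi=(\Lambda'+t\Lambda)\xi\cdot\nabla$. Since
$(yq)*k_t=yq_t+t\nabla q_t$,
$$
m_\xi:=\frac{r_\xi*k_t}{q_t}=\ell_\xi+\partial_\xi\log q_t .
$$
By the Cauchy--Schwarz inequality and \eqref{eq.stein},
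$\int|m_\xi|^2q_t\le2\Sigma[\xi]$. By \eqref{eq.score}, $\int m_\xi q_t=0$ and
$\int|m_\xi|^4q_t\le C\|\xi\|_*^4$. Both $r_\xi*k_t$ and $q_t$ solve the heat
equation, so
$(\partial_t-\frac12\nabla\cdot\nabla)(|m_\xi|^2q_t)=-|\nabla m_\xi|^2q_t$.
Therefore
\begin{equation}\label{eq.diss}
\int_1^2\!\!\int|\nabla m_\xi|^2q_t\,dy\,dt\le2\Sigma[\xi].
\end{equation}

Fix $t$ and $\xi$, drop the index $\xi$, and evaluate all functions at $Y_t$.
Integration by parts gives $\E[\ell\,\Theta]=\E[m\,\Theta+\partial\Theta]$ for
the polynomials $\Theta$ just described. Here $\partial\ell$ is constant and
$\E\ell=\E m=0$. Using the formula three times,
\begin{equation}\label{eq.three}
\E\ell^3=\E[m\ell^2]=\E[\ell(m^2+\partial m)]
=\E[m^3+3m\,\partial m+\partial^2m].
\end{equation}
The real part of the left-hand side is $T(\xi)$, because $Y$ is centred.

Now take $t$ uniformly distributed in $[1,2]$ and independent of $(Y,g)$, and
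define $m$ by $\xi\cdot m=m_\xi(Y_t)$. Put
$$
R(u,v)=\partial_u\partial_v\log q_t-\E[\partial_u\partial_v\log q_t\,|\,t]
=\partial_vm_u-\E[\partial_vm_u\,|\,t].
$$
This random bilinear form is symmetric. By \eqref{eq.diss},
$\sum_j\E|R(u,e_j)|^2\le C\Sigma[u]$ for an orthonormal basis $(e_j)$. We can
write $m_w=\zeta(\Sigma^{1/2}w)$, where $\zeta$ is real-linear and
$\E|\zeta(w)|^2\le2|w|^2$. Set
\begin{align*}
H(u,v,w)&=3\re\E[R(u,v)\,\zeta(w)],\\
G(u,v,w)&=\re\E[\partial_u\partial_v\partial_w\log q_t]
=-\re\E[R(u,v)\,\partial_w\log q_t].
\end{align*}
Averaging \eqref{eq.three} in $t$ gives the decomposition of $T$. By the
Cauchy--Schwarz inequality and \eqref{eq.score}, the linear forms
$H(u,v,\cdot)$ and $G(u,v,\cdot)$ have squared norm at most $C\,\E|R(u,v)|^2$.
Summing over $v=e_j$ proves \eqref{eq.HS}.\fin

\noindent\textbf{Proof of Proposition~\ref{pr.mom}.}
Let $P_0=1_{(1/4,\infty)}(\Sigma)$ and
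$P_k=1_{(4^{-k-1},4^{-k}]}(\Sigma)$ for $k\ge1$. Only the finitely many $k$
with $P_k\ne0$ play a role. Write $P_{<k}$, $P_{\le k}$, $P_{>k}$ for the
corresponding sums, and $\xi_k=P_k\xi$, $\xi_{<k}=P_{<k}\xi$,
$\xi_{>k}=P_{>k}\xi$. Put $B_0=\Sigma$ and $\theta_0=1$. Note that
\begin{equation}\label{eq.frame}
\sum_{k\ge0}4^{-k}P_{\le k}\le\tfrac{16}3\Sigma,\qquad
B_k[\xi]\le\|\xi\|_*^2 .
\end{equation}

\noindent Step~1: Gaussian representation of the blocks. Let $A$ be $H$ or
$G$, and define $Q_k\ge0$ by $Q_k[v]=\|A(P_k\cdot,v,\cdot)\|^2$. By
\eqref{eq.HS} and the symmetry in the first two variables,
$\sum_kQ_k\le C\Sigma$. Let $\Pi_k=1_{(4^{-k},\infty)}(Q_k)$, and let $g,g'$ be
independent standard Gaussian vectors. Identifying linear forms with vectors,
consider the two pairs
$$
(U,Z)=\big(2^kA(P_k\cdot,\Pi_kg',g),\ \Pi_kg'\big),\qquad
(U,Z)=\big(P_kg',\ 2^kA(P_kg',(I-\Pi_k)\cdot,g)\big).
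$$
For them, $2^{-k}\E[(u\cdot U)(v\cdot Z)(w\cdot g)]$ equals $A(P_ku,\Pi_kv,w)$
and $A(P_ku,(I-\Pi_k)v,w)$ respectively. The sum of these is $A(P_ku,v,w)$. The
covariance of $Z$ is $\Pi_k$ for the first pair and $4^k(I-\Pi_k)Q_k$ for the
second. Together with \eqref{eq.HS}, this shows that both pairs satisfy
\begin{equation}\label{eq.cov}
\Cov U\le C4^k\Sigma P_k,\qquad \Cov Z\le I,\qquad\Cov Z\le4^kQ_k .
\end{equation}

\noindent Step~2: Decomposition of $T$ into triples. By \eqref{eq.HS}, the
component of $\xi$ in $\ker\Sigma$ does not contribute to the terms with $H$
and $G$. Group the blocks of $H$ according to the smaller of their first two
indices, and those of $G$ according to the median of their three indices:
\begin{align*}
H(\xi,\xi,\Sigma^{1/2}\xi)&=\sum_kH(\xi_k,\ \xi_k+2\xi_{>k},\ \Sigma^{1/2}\xi),\\
G(\xi,\xi,\xi)&=\sum_k\big[G(\xi_k,\ \xi_k,\ \xi_k+3\xi_{<k})
+G(\xi_k,\ \xi_{>k},\ 3\xi_k+6\xi_{<k})\big].
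\end{align*}
By Step~1, the terms of index $k$ form a sum of six expressions
\begin{equation}\label{eq.triple}
2^{-k}\,\E\big[(\xi\cdot U)(\xi\cdot U')(\xi\cdot U'')\big],
\end{equation}
in which $(U',U'')$ is one of
$$
\big((P_k+2P_{>k})Z,\ \Sigma^{1/2}g\big),\quad
\big(P_kZ,\ (P_k+3P_{<k})g\big),\quad
\big(P_{>k}Z,\ (3P_k+6P_{<k})g\big).
$$
The vector $Z$ is orthogonal to $\ker\Sigma$, so $P_{>k}Z=Z-P_{\le k}Z$. By
\eqref{eq.cov} its covariance is at most $2\cdot4^kQ_k+2P_{\le k}$. Using
\eqref{eq.frame} and \eqref{eq.cov} for the other vectors, we obtain
\begin{equation}\label{eq.var}
\sum_{\text{triples}}4^{-k}\,
\E\big[(\xi\cdot U)^2+(\xi\cdot U')^2+(\xi\cdot U'')^2\big]\le C\,\Sigma[\xi].
\end{equation}
Moreover \eqref{eq.cov} and $Q_k\le C\Sigma$ give
$\Cov U+\Cov U'\le CB_k$, and $\Cov U''\le C(I+\Sigma)$. Each of the three
factors in \eqref{eq.triple} is a linear or bilinear form in $g$ and $g'$, so
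its fourth moment is at most $9$ times the square of its variance. Hence
\begin{equation}\label{eq.four}
\E\big[(\xi\cdot U)^4+(\xi\cdot U')^4\big]\le CB_k[\xi]^2,\qquad
\E(\xi\cdot U'')^4\le C\|\xi\|_*^4 .
\end{equation}
The remaining term $\re\E(\xi\cdot m)^3$ has the form \eqref{eq.triple} with
$k=0$ and the triple $(\re m,\ \re m-\sqrt3\im m,\ \re m+\sqrt3\im m)$. Adding
this triple preserves \eqref{eq.var}, and its fourth moments are at most
$C\|\xi\|_*^4$. Thus $T$ is the sum of the expressions \eqref{eq.triple} over
all triples.

\medskip
\noindent Step~3: Rare large jumps. Let $\iota,\iota'$ be independent uniform
signs, independent of everything else. With a triple of index $k$ associate
the positive measure
$$
\frac{16^{-k}\theta_k}{6}\times\text{law of}\quad
2^k\big(\theta_k^{-1/2}(\iota U+\iota'U')+\iota\iota'U''\big).
$$
Its first moment vanishes. Since
$\E(\iota x_1+\iota'x_2+\iota\iota'x_3)^3=6x_1x_2x_3$, its third moment in the
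direction $\xi$ is exactly \eqref{eq.triple}. Its second moment is at most the
corresponding term in \eqref{eq.var}. By \eqref{eq.four} and \eqref{eq.frame},
the integrals of $|\xi\cdot x|^4$ and $|\xi\cdot x|^3$ against it are at most
\begin{equation}\label{eq.jump}
C\big(\theta_k^{-1}B_k[\xi]^2+\theta_k\|\xi\|_*^4\big)\qquad\text{and}\qquad
C\,2^{-k}\theta_k^{-1/2}\|\xi\|_*^3
\end{equation}
respectively.

The sum of these measures has mass at most $C$, first moment $0$, second
moment at most $C\Sigma$ and third moment $T$. Take its image under
$x\mapsto Lx$ and multiply it by $L^{-3}$. If $L$ is a large enough absolute
constant, the resulting measure $\pi$ has mass $1-w\le\frac12$, second moment
$\Sigma'\le\Sigma$ and third moment $T$. Let the law of $X$ be the sum of $\pi$
and $w$ times the centred Gaussian law of covariance $(\Sigma-\Sigma')/w$. Then
$X$ is centred, with covariance $\Sigma$ and third moment $T$.

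By Taylor's formula, the left-hand side of \eqref{eq.mom} is at most
$\E\min(|\xi\cdot X|^3,|\xi\cdot X|^4)$. The Gaussian part contributes at most
$C\Sigma[\xi]^2$. For the other parts, use the first bound in \eqref{eq.jump}
when $k\le n$ and the second when $k>n$. This gives \eqref{eq.mom}.\fin

\end{document}
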